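\documentclass[10pt,envcountsame,envcountsect]{llncs}

\usepackage{amsmath,amssymb}

\newcommand{\Var}{\mathit{Var}}
\newcommand{\Anc}{\mathit{Anc}}
\newcommand{\xs}[1]{\mathbf{x}_{#1}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\lit}{\rightarrowtail}
\newcommand{\hR}{\widehat{R}}

\title{One Grammar for the Derivations of Top-Down,\\
  Bottom-Up and Suffix Term Rewriting Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
  Top-down, bottom-up and suffix term rewriting systems are defined by
  restricting the overlaps between right-hand and left-hand sides.
  Meyer showed, by two separate constructions, that linear systems of
  these classes have a rational derivation. We give a shorter proof,
  based on a single grammar with three types of productions. The main
  observation is that a suffix system behaves like a top-down one once
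  it is inverted and its left-hand sides are closed under a form of
  backward rewriting. The proof is effective and applies to recognizable
  systems in all three classes, whereas the original result requires
  top-down and bottom-up systems to be finite.
\end{abstract}

\section{Introduction}

Since rewriting systems can simulate Turing machines, their derivation
relation has in general no useful finite description. One way to obtain
such a description is to limit how a rule may consume what another rule
has produced. On words, Caucal \cite{ca00} isolated in this way four
classes of systems whose derivation is computed by a finite transducer.
Meyer \cite{me04} carried these classes over to terms, with the rational
tree relations of Raoult \cite{ra97} in place of transducers. He found
that rationality is lost for prefix systems, and is kept for the other
three classes.

Our purpose is to give a simple proof of this positive result, in the
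following form.

\begin{theorem}
  \label{th:main}
  If a recognizable linear term rewriting system is top-down, bottom-up
  or suffix, then its derivation is rational, and a grammar generating
  it can be computed.
\end{theorem}

In \cite{me04}, top-down and bottom-up systems are assumed finite, and
there are two independent arguments. In the top-down case, whole rewriting
sequences are sorted by means of four commutation rules, and a grammar
with four types of productions follows the sorted sequences. In the suffix
case, sequences are cut into phases, each phase is normalized with the
help of three auxiliary systems over a larger alphabet, and a second
grammar with seven types of productions is built from these systems.

We use one grammar, whose completeness is proved by moving a single step
to the front of a sequence. It works for a class of systems which we call
\emph{weakly top-down}, and the suffix case reduces to this class. The
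idea can be seen on the rule $g(h(x)) \to h(x)$, which is suffix but not
top-down: successive applications move towards the root. The rules
$g^n(h(x)) \to h(x)$, $n \geq 1$, have the same derivation, and perform
any such upward run in one step.

Several ingredients come from earlier work. Non-terminals which remember a
pending part of a right-hand side, and the exchange of consecutive steps,
are taken from \cite{ca00,me04}. Writing grammars of tuples as Horn
clauses follows Limet and Salzer \cite{ls06}. We also need two standard
facts: a normal form for grammars, in part as in \cite{smfk91}, and the
preservation of recognizability by ground rewriting, which goes back to
Brainerd \cite{br69} (see also \cite{dt85,lo06}). Both are proved in the
appendix, and no result of \cite{me04} is used. To our knowledge, the
reduction of the suffix case to the top-down construction is new. Larger
classes of systems are studied in \cite{gv98,tks00,ds09}, but these papers
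describe the descendants or ancestors of a recognizable language rather
than the derivation relation itself.

Sections \ref{sec:terms} and \ref{sec:rat} fix notation for terms and
rational relations, and Section \ref{sec:trs} defines the classes of
systems. The grammar is given in Section \ref{sec:td}, which settles the
top-down and bottom-up cases. Section \ref{sec:suffix} contains the
reduction for suffix systems.

\section{Terms and Trees}
\label{sec:terms}

We fix a finite ranked alphabet $F$ with at least one constant, and a
finite, non-empty, ordered set $X$ of variables. We write $T(F,X)$ for the
set of terms and $T(F)$ for the set of ground terms. A term $t$ has $|t|$
nodes, its set of variables is $\Var(t)$, and $\xs{t}$ is the tuple
listing $\Var(t)$ in the order of $X$. The subterm of $t$ at position $p$
is $t|_p$, and replacing it by $u$ gives $t[u]_p$. The root $\varepsilon$
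is at the top. A position of $t$ is \emph{inner} if it is not the root and
carries a symbol of $F$. A term or tuple of terms is \emph{linear} if no
variable occurs twice in it. As in \cite{me04}, a \emph{$1$-context} is a
linear term $c$ with exactly one variable, and $c[t]$ is obtained by
substituting $t$ for that variable. For a substitution $\sigma$, the term
$t\sigma$ is an \emph{instance} of $t$.

A subset of $T(F,X)$ is \emph{recognizable} if it is accepted by a finite
tree automaton which treats variables as constants. Equivalently, and
effectively so, it is a union of classes of a congruence of finite index
\cite{tata}. A congruence $\sim$ of finite index is \emph{adapted} to
finitely many recognizable languages if each of them is a union of
classes, each variable is alone in its class, and any term equivalent to a
linear term is linear and has the same variables. To obtain one, intersect
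congruences for the given languages, and record in addition whether a term
is a variable and whether each variable occurs in it zero times, once, or
more.

\section{Rational Tree Relations}
\label{sec:rat}

In the grammars of \cite{ra97}, a non-terminal of arity $m$ generates
$m$-tuples of ground terms. We write their productions as clauses, with
one atom for each instance of a non-terminal.

\begin{definition}
  A \emph{clause} is an expression
  $$
  A(u_1,\ldots,u_m)\ \leftarrow\ B_1(\by_1),\ldots,B_k(\by_k)
  $$
  where $A,B_1,\ldots,B_k$ are non-terminals, $(u_1,\ldots,u_m)$ is a
  linear tuple of terms, and $(\by_1,\ldots,\by_k)$ is a linear tuple of
  variables. Its two sides are its \emph{head} and \emph{body}. A set of
  clauses \emph{defines} the least family of relations on $T(F)$, one for
  each non-terminal, such that any ground substitution satisfying the body
  of a clause satisfies its head. A \emph{grammar} is a finite set of
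  clauses, over non-terminals of positive arity, in each of which head and
  body have the same variables.
\end{definition}

A relation is \emph{rational} if it is defined by a non-terminal of a
grammar. Raoult shows that these are also the relations denoted by his
rational expressions \cite{ra97}. The inverse of a rational binary
relation is rational, by the clause $A'(y,x) \leftarrow A(x,y)$. Rational
relations are recursive, because generating a tuple only involves tuples
of its subterms.

It is convenient to allow more general sets of clauses. A \emph{scheme} is
a set of clauses of the form
$$
\{\,A(u_1,\ldots,u_m) \leftarrow \beta \mid u_1 \in L_1,\ldots,u_m \in
L_m\,\},
$$
where the body $\beta$ is fixed and the $L_j$ are recognizable languages
over finitely many variables. Head and body need not have the same
variables. A single clause is a scheme.

\begin{lemma}
  \label{lem:scheme}
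  A relation of positive arity defined by a finite union of schemes is
  rational, and a grammar for it can be computed.
\end{lemma}

This is the analogue of allowing regular right-hand sides in a
context-free grammar. The proof, which does not involve rewriting, is in
Appendix \ref{app:scheme}.

\section{Term Rewriting Systems}
\label{sec:trs}

A \emph{system} $R$ is a set of \emph{rules} $(l,r)$, also written
$l \to r$, where $l$ and $r$ are linear terms of $T(F,X)$. It is a
\emph{linear term rewriting system} in the usual sense if $\Var(r)
\subseteq \Var(l)$ for all rules. We do not impose this condition on
systems, so that the inverse $R^{-1}$ of a system is always a system.
Either side of a rule may be a variable. A system is \emph{recognizable}
if it is a finite union of products $U_i \times V_i$ of recognizable
languages; this includes finite systems. A congruence is adapted to $R$ if
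it is adapted to the $U_i$ and $V_i$. In that case, replacing either side
of a rule by an equivalent term gives a rule.

A \emph{step at position $p$} is a pair of ground terms $t[l\sigma]_p \to
t[r\sigma]_p$ with $(l,r) \in R$. It is an \emph{insertion} if $l$ is a
variable. The \emph{derivation} of $R$ is the reflexive and transitive
closure $\to^*$ of $\to$. The derivation of $R^{-1}$ is the inverse of
that of $R$.

\paragraph{Overlaps.}
A linear term $u$ \emph{occurs} at position $p$ of a ground term $t$ if
$t|_p$ is an instance of $u$. We then view the positions of $u$ as
positions of $t$. In particular, $p$ is the \emph{root} of the occurrence,
and the positions of the variables of $u$ form its \emph{frontier}. Two
occurrences in the same ground term \emph{overlap} if the root of one is
an inner position of the other, or if they have the same root and neither
is a variable.

\begin{definition}[\cite{me04}]
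  Consider all overlaps between a right-hand side $r$ and a left-hand side
  $l$ of a system $R$, from the same rule or not. The system is
  \begin{itemize}
  \item \emph{top-down} if in each of them $l$ is rooted at a position $p$
    of $r$ and is an instance of $r|_p$, and \emph{bottom-up} if $R^{-1}$
    is top-down;
  \item \emph{prefix} if in each of them $l$ and $r$ have the same root,
    and one is an instance of the other;
  \item \emph{suffix} if each of them has the form $l = c[r]$ or
    $r = c[l]$, up to a renaming of variables, for some $1$-context $c$.
  \end{itemize}
\end{definition}

Up to renaming, an occurrence is the subterm found at its root, cut along
its frontier. Hence \emph{an overlap has the suffix form if and only if
the two occurrences have the same frontier}. This is the description we
shall use.

We recall why prefix systems are absent from Theorem \ref{th:main}, since
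the same example clarifies the definition of suffix systems.

\begin{proposition}[\cite{me04}]
  \label{prop:prefix}
  There is a finite prefix system whose derivation is not recursive.
\end{proposition}

\begin{proof}
  Take a two-stack machine with an undecidable reachability relation.
  Represent its states by binary symbols and its stack letters by unary
  ones. Pushing and popping become rules $p(x,y) \to q(A(x),y)$ and
  $p(A(x),y) \to q(x,y)$, and similarly for the second stack. We may
  assume that each push leads to a state whose only rule is an idle move
  $q(x,y) \to q'(x,y)$. Then any two overlapping sides have the same root,
  and one of them has the form $q(x,y)$. \qed
\end{proof}

\begin{remark}
  \label{rem:defs}
  Two details of the definitions cannot be dropped. First, a variable side
  placed at an inner position counts as an overlap. Otherwise the rule
  $g(h(x)) \to x$ would have no overlap, although it cancels matching
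  parentheses, which is not a rational relation on words. Second, in a
  suffix overlap, $c$ has no variable besides its hole. Indeed, in the
  system of Proposition \ref{prop:prefix}, give each state a third
  argument, equal to a new constant $b$ in left-hand sides and to a new
  constant $a$ in right-hand sides, and add the rule $a \to b$. The
  derivation is still not recursive, yet the only overlaps are those of
  $a$ or $b$ with a side containing it as a subterm.
\end{remark}

\section{Derivation of Top-Down and Bottom-Up Systems}
\label{sec:td}

In a top-down system, no step can produce a right-hand side at an inner
position of a left-hand side. For our construction, it is enough that such
a step can be absorbed into the next one.

\begin{definition}
  A system $R$ is \emph{weakly top-down} if the following hold.
  \begin{description}
  \item[\textup{(W1)}] If a left-hand side $l$ overlaps a right-hand side
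    $r$ and is rooted at a position $p$ of $r$, then $l$ is an instance of
    $r|_p$.
  \item[\textup{(W2)}] If $(l,r) \in R$ and $s \to l\sigma$ is a step at
    an inner position of $l$, then $s = l'\sigma$ for some rule
    $(l',r) \in R$ with $l' \notin X$.
  \end{description}
\end{definition}

Every top-down system is weakly top-down, (W2) being vacuous. The next
lemma moves a root step in front of the steps which precede it.

\begin{lemma}
  \label{lem:front}
  Let $R$ satisfy \textup{(W2)}, let $(l,r) \in R$ and
  $s \to^n l\tau$. Assume that $l \in X$ or that none of these $n$ steps
  is at the root. Then $s = l'\tau'$ for some rule $(l',r) \in R$ and
  ground substitution $\tau'$, such that $r\tau'$ rewrites to $r\tau$ in
  at most $n$ steps, all at or below variable positions of $r$. Moreover,
  if $l \notin X$ then $l' \notin X$.
\end{lemma}

\begin{proof}
  We use induction on $n$, the case $n = 0$ being trivial. Let
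  $s_1 \to l\tau$ be the last step. Suppose it is at or below the position
  of a variable $x$ of $l$. As $l$ is linear, $s_1 = l\tau_1$, where
  $\tau_1$ differs from $\tau$ only at $x$ and $x\tau_1 \to x\tau$. As $r$
  is linear, either $r\tau_1 = r\tau$, or $r\tau_1 \to r\tau$ by a step at
  or below $x$. Otherwise, the last step is at an inner position of $l$,
  and (W2) gives $s_1 = l_1\tau$ with $(l_1,r) \in R$ and $l_1 \notin X$.
  In both cases, apply the induction hypothesis to $s \to^{n-1} s_1$. \qed
\end{proof}

\begin{theorem}
  \label{th:weak}
  The derivation of a recognizable weakly top-down system $R$ is rational,
  and a grammar for it can be computed.
\end{theorem}

\begin{proof}
  Let $\sim$ be a congruence adapted to $R$. We take one non-terminal for
  each class of linear terms, and write $D_v$ for that of the class of
  $v$. It has one argument for each variable of $v$, and one more for the
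  output. Intuitively, $v$ is a pending part of a right-hand side, and the
  first arguments are the unread input below it. With $y_i$, $z_i$, $z$
  new variables, the clauses are
  \begin{align}
    D_x\big(f(y_1,\ldots,y_k),f(z_1,\ldots,z_k)\big)
    &\leftarrow D_x(y_1,z_1),\ldots,D_x(y_k,z_k)
    \label{eq:copy}
    \\
    \intertext{for all $x \in X$ and $f \in F$,}
    D_v\big(\xs{v},f(z_1,\ldots,z_k)\big)
    &\leftarrow D_{v_1}(\xs{v_1},z_1),\ldots,D_{v_k}(\xs{v_k},z_k)
    \label{eq:out}
    \\
    \intertext{for all linear terms $v = f(v_1,\ldots,v_k)$, and}
    D_v(\xs{v}\lambda,z) &\leftarrow D_r(\xs{r},z)
    \label{eq:rule}
  \end{align}
  for all linear terms $v$, $r$ and substitutions $\lambda$ such that
  $(v\lambda,r) \in R$. They respectively copy an input symbol, output a
  pending symbol, and apply a rule.

  \smallskip\noindent\emph{Finiteness.}
  There are finitely many clauses (\ref{eq:copy}) and (\ref{eq:out}). The
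  condition $(v\lambda,r) \in R$ is preserved when each term of
  $\xs{v}\lambda$ is replaced by an equivalent one, so the clauses
  (\ref{eq:rule}) form finitely many schemes. These can be listed: once
  the classes of $r$ and of the terms $x\lambda$ are fixed, the set of all
  $v$ with $(v\lambda,r) \in R$ is effectively recognizable, and we can
  test which classes it meets. By Lemma \ref{lem:scheme}, it remains to
  prove that $D_x$ defines $\to^*$.

  \smallskip\noindent\emph{Soundness.}
  Interpret $D_v$ as the set of tuples $(\xs{v}\sigma,t)$ such that
  $v'\sigma \to^* t$ for some $v' \sim v$. A variable is alone in its
  class, so $D_x$ is interpreted as $\to^*$ and (\ref{eq:copy}) holds.
  Clause (\ref{eq:out}) holds because $\sim$ is a congruence. For
  (\ref{eq:rule}), if $r'\sigma \to^* t$ with $r' \sim r$, then
  $(v\lambda,r')$ is a rule, and $v\lambda\sigma \to r'\sigma \to^* t$.
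  All clauses are satisfied, so the relation defined by $D_x$ is contained
  in $\to^*$.

  \smallskip\noindent\emph{Completeness.}
  The converse is the case $v = x$ of the following claim.
  \begin{quote}
    \itshape
    Let $v$ be a variable or a subterm of a right-hand side, and let
    $v\sigma \to^n t$. If $v \notin X$, assume that this sequence has no
    insertion at the root. Then the clauses yield $D_v(\xs{v}\sigma,t)$.
  \end{quote}
  We prove it by induction on $n + |t|$.

  Suppose first that no step is at the root. Then
  $v\sigma = f(s_1,\ldots,s_k)$ and $t = f(t_1,\ldots,t_k)$, where each
  $s_i$ rewrites to $t_i$ in at most $n$ steps. If $v \in X$, we conclude
  by induction and (\ref{eq:copy}). Otherwise $v = f(v_1,\ldots,v_k)$ with
  $s_i = v_i\sigma$, and we conclude by induction and (\ref{eq:out}). The
  assumption on insertions is met here: if $v_i \notin X$, then some
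  right-hand side has an inner position, and a variable left-hand side
  placed there would contradict (W1), so there are no insertions at all.

  Suppose now that some step is at the root. Select the last insertion at
  the root if there is one, and the first root step otherwise. If the
  selected step uses the rule $(l,r)$, the sequence reads
  $$
  v\sigma\ \to^i\ l\tau\ \to\ r\tau\ \to^j\ t, \qquad i + j = n - 1,
  $$
  with no insertion at the root among the last $j$ steps. Lemma
  \ref{lem:front} applies to the first $i$ steps. It gives a rule $(l',r)$
  with $v\sigma = l'\tau'$, and a sequence
  $r\tau' \to^* r\tau \to^j t$ of fewer than $n$ steps, which has no
  insertion at the root if $r \notin X$. By induction, we obtain
  $D_r(\xs{r}\tau',t)$.

  Next, $l' = v\lambda$ for some $\lambda$. This is obvious if $v \in X$.
  Otherwise the selected step is not an insertion, so $l' \notin X$. Write
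  $v = r_0|_p$ for a right-hand side $r_0$. Then $l'$ occurs at position
  $p$ of $r_0\sigma$, where it overlaps $r_0$, and (W1) provides
  $\lambda$. Finally, $v\sigma = v\lambda\tau'$ implies
  $\xs{v}\sigma = \xs{v}\lambda\tau'$, so (\ref{eq:rule}) yields
  $D_v(\xs{v}\sigma,t)$. \qed
\end{proof}

\begin{example}
  Take the rule $f(g(x),g(y)) \to h(f(x,y))$ studied in \cite{me04}, and a
  congruence in which the subterms of its sides are alone in their
  classes. Let $v = f(x,y)$ and $r = h(v)$. Besides (\ref{eq:copy}), the
  useful clauses are
  \begin{align*}
    D_x(f(g(x),g(y)),z) &\leftarrow D_r(x,y,z)
    \qquad \text{(and likewise for $D_y$)},\\
    D_r(x,y,h(z)) &\leftarrow D_v(x,y,z),\\
    D_v(g(x),g(y),z) &\leftarrow D_r(x,y,z),\\
    D_v(x,y,f(z_1,z_2)) &\leftarrow D_x(x,z_1),\ D_y(y,z_2).
  \end{align*}
\end{example}

Theorem \ref{th:weak} assumes no inclusion between the variables of the
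two sides of a rule. It therefore applies to the inverse of any
recognizable bottom-up system, including one which erases variables.

\begin{corollary}
  \label{cor:td}
  The derivation of a recognizable top-down or bottom-up system is
  rational, and a grammar for it can be computed.
\end{corollary}

\section{Derivation of Suffix Systems}
\label{sec:suffix}

We now reduce the suffix case to Theorem \ref{th:weak}. Start from a
recognizable linear suffix term rewriting system, and let $R$ be its
\emph{inverse}. Since the suffix condition is symmetric, $R$ is a
recognizable suffix system, and
\begin{equation}
  \label{eq:var}
  \Var(l) \subseteq \Var(r) \quad \text{for all } (l,r) \in R.
\end{equation}
We close $R$ under the finitely many permutations of $X$, which changes
neither these properties nor its derivation.

For $u',u \in T(F,X)$, write $u' \lit u$ if $u|_h = r$ and $u' = u[l]_h$
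for some position $h$ and some rule $(l,r) \in R$ with $r \notin X$. No
substitution is involved: this is ground rewriting with variables treated
as constants, essentially the suffix rewriting of \cite{me04}. Define
$$
\hR\ =\ \{\,(u,r) \mid u \lit^* l \text{ for some } (l,r) \in R\,\}.
$$
This set contains $R$, has the same right-hand sides, satisfies
(\ref{eq:var}), and is closed under permutations of $X$. It has the same
derivation as $R$, because $u \lit^* l$ implies $u\sigma \to^* l\sigma$
for every ground substitution $\sigma$.

\begin{lemma}
  \label{lem:rec}
  The set $\hR$ is effectively a finite union of products of recognizable
  languages.
\end{lemma}

This is the classical computation of ancestors under ground rewriting,
whose short proof is recalled in Appendix \ref{app:rec}. The next lemma
says that the new left-hand sides create no new kind of overlap.

\begin{lemma}
  \label{lem:suffix}
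  The set $\hR$ is a suffix system.
\end{lemma}

\begin{proof}
  Call a term \emph{good} if it is linear and has the same frontier as any
  right-hand side it overlaps. The left-hand sides of $R$ are good, so it
  suffices to show that if $u' \lit u$ and $u$ is good, then $u'$ is good.
  Let $u|_h = r'$ and $u' = u[l']_h$, with $(l',r') \in R$ and
  $r' \notin X$. If $h = \varepsilon$, then $u' = l'$ is good. Otherwise
  $h$ is an inner position of $u$, so $r'$ overlaps $u$, and all variables
  of $u$ lie in $u|_h$. Hence $u'$ is linear and all its variables lie in
  $u'|_h = l'$.

  Let a right-hand side $r$ overlap $u'$ in a ground term $t$, and let $p$
  be the position of $t$ corresponding to $h$. The occurrence of $l'$ at
  $p$ has the same frontier as $u'$. If $r$ overlaps it, then this is also
  the frontier of $r$, as required.

  Assume that $r$ does not overlap it. Then $r$ has no symbol of $F$ at
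  $p$, and no position strictly below $p$. This is clear if the root of
  $r$ is incomparable with $p$. If that root is strictly above $p$, it
  holds because $p$ is not inner in $r$. If it is at or below $p$, then it
  is inner in $u'$, so $l'$ has a symbol of $F$ there, and $r$ can avoid
  overlapping $l'$ only by being a variable placed at $p$.

  Now replace $t|_p$ by a ground instance of $r'$. The occurrence of $u'$
  becomes an occurrence of $u$, in which $p$ is inner. By the previous
  paragraph, the occurrence of the linear term $r$ survives and overlaps
  $u$. As $u$ is good, they have the same frontier. But the frontier of
  $u$ lies strictly below $p$, where $r$ has no position, so both
  frontiers are empty. Thus $r'$ is ground, and so is $l'$ by
  (\ref{eq:var}). The frontier of $u'$ is therefore empty, like that of
  $r$. \qed
\end{proof}

\begin{theorem}
  \label{th:suffix}
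  The derivation of a recognizable linear suffix term rewriting system is
  rational, and a grammar for it can be computed.
\end{theorem}

\begin{proof}
  This derivation is the inverse of that of $\hR$. By Lemma \ref{lem:rec}
  and Theorem \ref{th:weak}, we only have to check that $\hR$ is weakly
  top-down. Condition (W1) follows from Lemma \ref{lem:suffix}, since a
  renaming of $r|_p$ is an instance of $r|_p$.

  For (W2), let $(u,r) \in \hR$, and let $s \to u\sigma$ be a step at an
  inner position $p$ of $u$, using a rule $(u',r') \in \hR$ and a
  substitution $\tau$. Then $r'$ overlaps $u$. By Lemma \ref{lem:suffix},
  after renaming the variables of $(u',r')$, we have $r' = u|_p$, and in
  particular $r' \notin X$. Since $r'\tau = r'\sigma$, the two
  substitutions agree on $\Var(r')$, which contains $\Var(u')$. Hence
  $s = (u[u']_p)\sigma$. By the definition of $\hR$ and since
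  $r' \notin X$, we have $u' \lit^* r'$, so $u[u']_p \lit^* u$. Thus
  $(u[u']_p,r)$ is a rule of $\hR$, and its left-hand side is not a
  variable because $p \neq \varepsilon$. \qed
\end{proof}

Together with Corollary \ref{cor:td}, this proves Theorem \ref{th:main}.

\section{Conclusion}

The three classes have a rational derivation for the same reason. Possibly
after inverting the system and adding derived rules, a root step can be
performed first, and its left-hand side extends the pending part of a
right-hand side. The derived rules are usually infinite in number, even
for a finite suffix system. This is why the top-down construction has to
be carried out for recognizable systems before the suffix case can be
deduced from it.

Remark \ref{rem:defs} shows that the suffix condition cannot simply be
relaxed to let the context of an overlap contain variables. It would be
interesting to find decidable conditions which allow some of these
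overlaps and still ensure that $\hR$ is weakly top-down.

\appendix
\section{Appendix: Two Standard Constructions}

\subsection{From Schemes to Grammars (Lemma \ref{lem:scheme})}
\label{app:scheme}

We first replace each scheme by finitely many clauses. Consider a scheme
with head non-terminal $A$, languages $L_1,\ldots,L_m$, body $\beta$, and
variables in a finite set $Z$. Take a congruence adapted to the $L_j$. By
splitting the scheme, we may assume that each $L_j$ is a class. Let $a$ be
the largest arity in $F$. Create a unary non-terminal $C_K$ for each class
$K$ of ground terms. Create a $k$-ary non-terminal $B_w$ for each word of
classes $w = K_1 \ldots K_k$ with $k \leq m + |Z| + a$ such that the
tuples in $K_1 \times \cdots \times K_k$ are linear. Replace the scheme by
$A(\bz) \leftarrow B_{L_1 \ldots L_m}(\bz)$ and by all clauses of the
following forms whose non-terminals exist, where
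$f(H_1,\ldots,H_n) \subseteq K$ and $x_1,\ldots,x_k \in Z$:
\begin{align}
  C_K(f(z_1,\ldots,z_n)) &\leftarrow C_{H_1}(z_1),\ldots,C_{H_n}(z_n),
  \notag\\
  B_{wKw'}(\by,z,\by') &\leftarrow C_K(z),\ B_{ww'}(\by,\by'),
  \label{eq:ground}\\
  B_{wKw'}(\by,f(\bz),\by') &\leftarrow B_{wH_1 \ldots H_nw'}(\by,\bz,\by'),
  \label{eq:peel}\\
  B_{\{x_1\} \ldots \{x_k\}}(x_1,\ldots,x_k) &\leftarrow \beta.
  \label{eq:end}
\end{align}
Clearly $C_K$ defines $K$. Whatever relations are assigned to the
non-terminals of $\beta$, the non-terminal $B_{K_1 \ldots K_k}$ defines
the set of tuples $(u_1\sigma,\ldots,u_k\sigma)$ such that $u_j \in K_j$
and $\sigma$ satisfies $\beta$. Indeed, these sets satisfy the clauses.
Conversely, each such tuple is generated, by induction on $\sum_j |u_j|$.
If some $u_j$ is ground, use (\ref{eq:ground}). Otherwise $k \leq |Z|$ by
linearity; use (\ref{eq:peel}) if some $u_j$ is not a variable, which
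respects the bound on lengths, and (\ref{eq:end}) if all are variables.
The new clauses thus have the same effect on $A$ as the scheme.

It remains to make heads and bodies have the same variables. If a variable
$z$ occurs only in the head of a clause, add $T(z)$ to its body, where $T$
defines $T(F)$ through the clauses
$T(f(z_1,\ldots,z_n)) \leftarrow T(z_1),\ldots,T(z_n)$. Variables
occurring only in a body are removed by projection, as in \cite{smfk91}.
For each non-terminal $A$ and set $I$ of its argument places, create a
non-terminal $A^I$. Each clause for $A$ gives a clause for $A^I$: keep the
arguments of the head indexed by $I$, and replace each atom $B(\by)$ by
$B^J(\by')$, where $\by'$ lists the variables of $\by$ which occur in the
new head and $J$ is the set of their places. Since no variable is repeated
in a body, the omitted arguments of different atoms can be chosen
independently. By induction on the generation of tuples, $A^I$ therefore
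defines the projection on $I$ of the relation defined by $A$.

Finally, a non-terminal of arity $0$ is a truth value, and its clauses now
involve only non-terminals of arity $0$. Compute these values by
iteration, delete the clauses which mention a false one or have a true one
as head, and erase the true ones from the remaining bodies. The result is
a grammar, in which $A^I$ defines the same relation as $A$ did when $I$ is
the set of all places. \qed

\subsection{Ancestors under Ground Rewriting (Lemma \ref{lem:rec})}
\label{app:rec}

Take a congruence adapted to $R$. For a class $K$, let $\Anc(K)$ be the
set of terms $u$ such that $u \lit^* u'$ for some $u' \in K$. Then $\hR$
is the union of the products $\Anc(K) \times K'$ over all pairs of classes
with $K \times K' \subseteq R$, so it suffices to build an automaton for
each $\Anc(K)$.

Start from the bottom-up automaton whose states are the classes, and which
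evaluates each term to its class. As long as possible, add an
$\varepsilon$-transition from $K$ to $K'$ whenever there is a rule
$(l,r) \in R$ with $l \in K$ and $r \notin X$ such that $r$ can be
evaluated to $K'$. This condition is a non-emptiness test on a
recognizable language, and only finitely many transitions can be added. We
claim that, in the end, the terms which can be evaluated to $K$ are
exactly those of $\Anc(K)$.

The terms of $K$ can be evaluated to $K$. If $(l,r) \in R$ and
$r \notin X$, then any state reached on $r$ can be reached on $l$, by an
added transition. So all terms of $\Anc(K)$ can be evaluated to $K$.

For the converse, it is enough that the sets $\Anc(K)$ be closed under the
transitions. For the initial ones, $f(K_1,\ldots,K_n) \subseteq K$ implies
$f(\Anc(K_1),\ldots,\Anc(K_n)) \subseteq \Anc(K)$. When a transition from
$K$ to $K'$ is added because of a rule $(l,r)$, we have $r \in \Anc(K')$,
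by induction on the number of transitions added before. Moreover
$(l',r) \in R$ for every $l' \in K$. Hence $\Anc(K) \subseteq \Anc(K')$.
\qed

\end{document}
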